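\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\Tr}{T_{\rm reh}}
\newcommand{\Tm}{T_{\max}}
\newcommand{\Mp}{M_{\rm pl}}
\newcommand{\dd}{{\rm d}}
\newcommand{\Abs}{{\rm Abs}}
\newcommand{\Ima}{{\rm Im}\,}

\begin{document}

\begin{center}
{\Large\bf Higgs-Portal Stueckelberg Dark Matter\\[2mm] above the Cutoff}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study freeze-in of a $Z_2$-odd Stueckelberg dark photon $X$ when the
temperature during reheating is allowed to exceed the cutoff $\Lambda$ of the
Higgs-portal effective theory. Earlier predictions require either
temperatures well below $\Lambda$ or a specific mediator. We show that
neither is needed. For reheating by inflaton decay, the yield produced at
high energies is an inverse moment $y$ of the annihilation cross section,
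$n_X/T^3\simeq600\,\Mp\Tr^7\,y$, with explicit error bounds. We then use
analyticity and unitarity to bound $y$ by the $s^4$ coefficients of forward
scattering amplitudes, which are low-energy quantities. For a pure Higgs
portal the bound is two-sided, and it cannot be improved by unitarity alone.
When the coefficients saturate their positivity inequality, it collapses to
$y=G_XG_H/(G_X+G_H)$, where $G_X$ and $G_H$ belong to dark matter and Higgs
self-scattering. In this sense dimension-12 operators determine the relic
density however high the maximum temperature is. The dimension-6 yield is
stable against physics above the cutoff, whereas the $\Tr^7$ yield can be
enhanced by many orders of magnitude. For sudden reheating we obtain a sharp
ceiling on the thermal tail above the cutoff. In a benchmark with an existing
mediator model, this tail is about 400 times the effective-theory yield at
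the previously adopted limit $\Lambda=10.9\,\Tr$, and falls to $10\%$ at
$\Lambda\simeq28\,\Tr$.
\end{abstract}

\newpage
\section{Introduction}\label{sec:intro}

A dark photon $X$ that is odd under an exact dark parity is stable and cannot
mix kinetically with hypercharge. It is therefore a natural dark matter (DM)
candidate, and it can communicate with the Standard Model (SM) through
Higgs-portal operators. If its mass has a Stueckelberg origin, the
interactions of its longitudinal mode grow with energy~\cite{Kribs}, so that
freeze-in production~\cite{Hall} is of the ultraviolet (UV)
type~\cite{Elahi}.

De Felice, Ogura, Tsujikawa, and Yamashita~\cite{DOTY} computed the relic
density in this effective field theory (EFT) and found contributions
proportional to $\Tr^3$, $\Tr^5$, and $\Tr^7$, where $\Tr$ is the reheating
temperature. They pointed out two limitations. First, reheating was taken to
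be sudden, although the plasma can reach a temperature $\Tm\gg\Tr$ while the
inflaton decays~\cite{Giudice}. Second, their validity criterion
$10.9\,\Tr<\Lambda$ does not bound the production from collisions above the
cutoff $\Lambda$.

Both issues have been studied in other models, along two lines. For a cross
section that is a single power of the energy, the effect of extended
reheating is known~\cite{GMOP,ChenKang,BEMU,BDL,Deka}. In particular, a
$\Tr^7$ term acquires a factor $\ln(\Tm/\Tr)$~\cite{GMOP}. These results
require the contact interaction to remain valid during production. For
specified heavy particles, on-shell production has been shown to dominate
when their mass lies between $\Tr$ and $\Tm$~\cite{Co,Spin2}, and to spoil
the EFT even when the mass is well above $\Tr$~\cite{FGS}. These results
depend on the chosen mediator. Separately, Kim, Lee, and
Yamashita~\cite{KLY1,KLY2} applied positivity bounds~\cite{Adams} to
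dimension-8 Higgs portals. There the bounds restrict the Wilson coefficients,
and the relic density is computed within the EFT.

In this work, we bound the abundance produced above the cutoff without
choosing a UV completion and without an upper limit on $\Tm$. The key
observation is that the integral over the reheating era weights the
annihilation cross section by $s^{-4}$. This is also the weight in the
dispersion relation for the $s^4$ term of a forward amplitude. We combine
this observation with a coupled-channel unitarity inequality, which bounds
the inelastic part of the dispersive integral from both sides. The outcome is
Eq.~\eqref{eq:main}. To our knowledge, neither the relation between the relic
density and these Wilson coefficients nor the two-sided bound has appeared
before. We use the running forward coefficients (``arcs'') of
Ref.~\cite{Arcs} and the positivity of multi-field coefficients studied in
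Ref.~\cite{ZhangZhou}. Nonlinear unitarity constraints on the arcs of a
single field were derived in Ref.~\cite{Riembau}.

Section~\ref{sec:model} reviews the model and derives the unitarity bounds.
In Section~\ref{sec:relic}, we convert them into bounds on the relic density,
apply them to the benchmarks of Ref.~\cite{DOTY}, and discuss their
cosmological scope. We summarize in Sec.~\ref{sec:summary}. The appendixes
treat the optimality of the bounds, the low-energy part of the yield, and the
exact equations for inflaton decay.

\section{Higgs-Portal Dark Photon and Its Forward Amplitudes}\label{sec:model}

In this section, we first recall the EFT of Ref.~\cite{DOTY}. We then define
four forward coefficients and show how they constrain the production cross
section at high energies.

\subsection{Stueckelberg Portal at Low Energies}\label{sec:eft}

In unitary gauge, the mass term and the portal interactions are
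\begin{align}
\mathcal L={}&\frac{m_X^2}{2}X_\mu X^\mu
+\frac{H^\dagger H}{\Lambda^2}\left(C\,X_{\mu\nu}X^{\mu\nu}
+\tilde C\,\tilde X_{\mu\nu}X^{\mu\nu}
+\bar\lambda_{HX}\,m_X^2X_\mu X^\mu\right)\nonumber\\
&+\frac{2\bar C_Xm_X^2}{\Lambda^4}|D_\mu H|^2X_\nu X^\nu
+\frac{\bar{\tilde C}_Xm_X}{\Lambda^3}\,
i(H^\dagger\overleftrightarrow{D^\mu}H)\tilde X_{\mu\nu}X^\nu .
\label{eq:lag}
\end{align}
At energies far above $m_X$, the longitudinal state $X_L$ is described by the
Stueckelberg scalar $\pi$, with $m_XX_\mu\to-\partial_\mu\pi$. We denote the
four real components of the Higgs doublet by $\phi_i$ and the helicities of
$X$ by $\lambda,\lambda'$. Production from Higgs pairs is governed by
\begin{align}
W(s)\equiv\frac14\sum_{i,j}\sum_{\lambda,\lambda'}
\int\frac{\dd\Omega}{32\pi^2}
\left|\mathcal M(\phi_i\phi_j\to X_\lambda X_{\lambda'})\right|^2 ,
\label{eq:W}
\end{align}
which equals $s$ times the annihilation cross section $XX\to\phi\phi$, summed
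over helicities. For $m_X^2\ll s\ll\Lambda^2$, the amplitudes of
Ref.~\cite{DOTY} give
\begin{align}
W(s)&=\sum_{r=2}^4w_rs^r,\qquad w_r=\frac{c_r}{2\pi\Lambda^{2r}},
\label{eq:Weft}\\
c_2&=2(C^2+\tilde C^2)+\frac{\bar\lambda_{HX}^2}{4},\qquad
c_3=\frac{\bar{\tilde C}_X^2}{12}-\frac{\bar\lambda_{HX}\bar C_X}{2},\qquad
c_4=\frac{\bar C_X^2}{4}.\nonumber
\end{align}
Further operators only change this low-energy expansion. The bounds below do
not depend on the operator basis.

\subsection{Forward Amplitudes and Dimension-12 Coefficients}\label{sec:arcs}

We choose a matching point $s_0$ inside the domain of the EFT and make the
following assumptions about the full theory.
\begin{description}
\item[A1.] The $S$ matrix is unitary and CPT invariant. Amplitudes at $t=0$
obey crossing, are analytic off the real $s$ axis, and grow more slowly than
$|s|^2$.
\item[A2.] The dark parity is exact, and all asymptotic states consist of SM
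particles and $X$. Their masses are negligible compared with $\sqrt{s_0}$.
\item[A3.] Gravity and the SM gauge and Yukawa couplings are omitted from the
amplitudes, so that the forward limits are finite. As in Ref.~\cite{DOTY},
the SM couplings serve only to keep the bath in equilibrium.
\end{description}
We assume nothing about the number, spins, or widths of the heavy states.

Consider the amplitudes
\begin{align}
A_X&=\sum_{\lambda,\lambda'}\mathcal M(X_\lambda X_{\lambda'}\to
X_\lambda X_{\lambda'}),&
A_H&=\sum_{i,j}\mathcal M(\phi_i\phi_j\to\phi_i\phi_j),\nonumber\\
A_P&=\sum_i\mathcal M(\phi_i\phi_i\to X_LX_L),&
A_E&=\frac12\sum_i\mathcal M(\phi_iX_L\to\phi_iX_L),
\end{align}
all at $t=0$. For even $n\ge2$ and $I=X,H,P,E$, their arcs~\cite{Arcs} are
\begin{align}
G_I^{(n)}\equiv\frac1{2\pi i}\oint_{|s|=s_0}\frac{A_I(s)}{s^{n+1}}\,\dd s
=\frac1\pi\int_{s_0}^\infty\frac{\dd s}{s^{n+1}}
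\left[\Abs_sA_I+\Abs_uA_I\right].
\label{eq:arc}
\end{align}
The contour consists of two semicircles, one on each side of the real axis.
The second equality follows from A1 by deforming them to infinity, and
$\Abs_{s,u}$ are the absorptive parts in the direct and crossed channels.
Since $A_X$, $A_H$, and $A_E$ are crossing symmetric,
\begin{align}
G_I^{(n)}=\frac2\pi\int_{s_0}^\infty\frac{\dd s}{s^{n+1}}\,\Ima A_I(s)\ge0
\qquad(I=X,H,E).
\label{eq:arcpos}
\end{align}

The contour integral in Eq.~\eqref{eq:arc} is computable in the EFT. At tree
level it is the coefficient of $s^n$. For example, Eq.~\eqref{eq:lag} gives
$|G_P^{(2)}|=4|\bar C_X|/\Lambda^4$. The case $n=4$ is the one relevant to
standard reheating, and we omit the superscript for it. The corresponding
operators have dimension 12. For instance,
\begin{align}
\mathcal L_{12}&=G_XQ_\pi^2+2G_PQ_\pi Q_H+G_HQ_H^2,\label{eq:L12}\\
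Q_\pi&=\partial_\mu\partial_\nu\pi\,\partial^\mu\partial^\nu\pi,\qquad
Q_H=(D_\mu D_\nu H)^\dagger D^\mu D^\nu H\nonumber
\end{align}
has tree-level arcs $G_X$, $G_P$, $G_H$, and $G_E=0$.

\subsection{Unitarity Bounds on the Portal}\label{sec:unitarity}

For a two-particle state $a$, let $\psi_a$ be the collection of amplitudes
$\mathcal M(a\to F)$ into all final states $F$. The generalized optical
theorem reads
\begin{align}
\Abs\,\mathcal M(a\to b)=\langle\psi_b,\psi_a\rangle
\equiv\frac12\sum_F\int\dd\Phi_F\,\mathcal M^*(b\to F)\,\mathcal M(a\to F),
\label{eq:optical}
\end{align}
where the phase space $\dd\Phi_F$ includes symmetry factors. In particular,
\begin{align}
\Ima A_X=\sum_{\lambda,\lambda'}\|\psi_{\lambda\lambda'}\|^2,\qquad
\Ima A_H=\sum_{i,j}\|\psi_{ij}\|^2 .
\end{align}
Let $\Pi$ project onto final states made only of SM particles, and define
\begin{align}
W_X=\sum_{\lambda,\lambda'}\|\Pi\psi_{\lambda\lambda'}\|^2,\qquad
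W_H=\sum_{i,j}\|(1-\Pi)\psi_{ij}\|^2 .
\end{align}
Thus $W_X$ describes $XX\to$ any SM state. By A2, $W_H$ describes
$\phi\phi\to$ any state with at least two dark photons. The part of $W_H$
with $F=XX$ is Eq.~\eqref{eq:W}. By CPT, so is the part of $W_X$ with
$F=\phi\phi$. Hence
\begin{align}
W\le W_X\le\Ima A_X,\qquad W\le W_H\le\Ima A_H .
\label{eq:order}
\end{align}
We call the portal \emph{pure} if $W_X=W_H=W$. This is the approximation of
Ref.~\cite{DOTY}. It holds at leading order for parity-even mediators that
couple to the SM through Higgs pairs.

The moments that we need are
\begin{align}
y^{(n)}=\frac2\pi\int_{s_0}^\infty\frac{\dd s}{s^{n+1}}\,W(s),
\label{eq:y}
\end{align}
together with $y_X^{(n)}$ and $y_H^{(n)}$, defined in the same way from $W_X$
and $W_H$. The following derivation applies to each even $n$, and we suppress
the superscript.

The direct-channel absorptive part of the portal amplitude is
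$\Abs_sA_P=\langle\psi_{LL},\sum_i\psi_{ii}\rangle$. We insert
$1=\Pi+(1-\Pi)$ and apply the Cauchy--Schwarz inequality to each term. For
any projector $\Pi'$ we have
$\|\Pi'\sum_i\psi_{ii}\|^2\le4\sum_{i,j}\|\Pi'\psi_{ij}\|^2$, so that
\begin{align}
\frac12|\Abs_sA_P|\le\sqrt{W_X(\Ima A_H-W_H)}+\sqrt{W_H(\Ima A_X-W_X)} .
\label{eq:pointwise}
\end{align}
The crossed channel is $\phi_i(p_1)X_L(p_2)\to X_L(p_1)\phi_i(p_2)$. By
rotational invariance, its initial and final states have the same
$\|\psi\|$. Equation~\eqref{eq:optical} then gives
$|\Abs_uA_P|\le2\,\Ima A_E$. We substitute both estimates into
Eq.~\eqref{eq:arc} and use the Cauchy--Schwarz inequality for the $s$
integral. The result is
\begin{align}
G_m\equiv\max\{|G_P|-G_E,\,0\}
\le\sqrt{y_X(G_H-y_H)}+\sqrt{y_H(G_X-y_X)} .
\label{eq:master}
\end{align}

To solve this inequality, we take $G_X,G_H>0$, since otherwise $y=G_m=0$, and
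write
\begin{align}
y_X=G_X\sin^2\vartheta_X,\qquad y_H=G_H\sin^2\vartheta_H,
\end{align}
with angles in $[0,\pi/2]$. The right-hand side of Eq.~\eqref{eq:master}
becomes $\sqrt{G_XG_H}\sin(\vartheta_X+\vartheta_H)$. This first reproduces
the positivity condition $G_m^2\le G_XG_H$. Setting
$G_m=\sqrt{G_XG_H}\sin\vartheta_0$ with $\vartheta_0\in[0,\pi/2]$, we also
obtain
\begin{align}
\vartheta_0\le\vartheta_X+\vartheta_H\le\pi-\vartheta_0 .
\label{eq:angles}
\end{align}
Let $G_{\min}$ and $G_{\max}$ be the smaller and the larger of $G_X$ and
$G_H$. The function
\begin{align}
\Theta(z)=\arcsin\sqrt{z/G_X}+\arcsin\sqrt{z/G_H}
\end{align}
increases on $[0,G_{\min}]$ from zero to
$\pi/2+\arcsin\sqrt{G_{\min}/G_{\max}}$. If its two terms are $\vartheta$ and
$\Theta-\vartheta$, then
$\sqrt{G_X}\sin\vartheta=\sqrt{G_H}\sin(\Theta-\vartheta)$. Eliminating
$\vartheta$ gives the inverse function,
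\begin{align}
z=\frac{G_XG_H\sin^2\Theta}{G_X+G_H+2\sqrt{G_XG_H}\cos\Theta}.
\end{align}
We define $\Delta\equiv(G_XG_H-G_m^2)^{1/2}$. The value $\Theta=\vartheta_0$
is always in the range of $\Theta$, while $\pi-\vartheta_0$ is below the upper
end of the range precisely when $\Delta<G_{\min}$. Accordingly, we set
\begin{align}
y_-=\frac{G_m^2}{G_X+G_H+2\Delta},\qquad
y_+=\begin{cases}
\dfrac{G_m^2}{G_X+G_H-2\Delta}&(\Delta<G_{\min}),\\[3mm]
G_{\min}&(\Delta\ge G_{\min}).
\end{cases}
\label{eq:ypm}
\end{align}
If both $y_X$ and $y_H$ were smaller than $y_-$, we would have
$\vartheta_X+\vartheta_H<\Theta(y_-)=\vartheta_0$, contradicting
Eq.~\eqref{eq:angles}. On the other hand, Eq.~\eqref{eq:order} implies
$y\le G_{\min}$ and
$\Theta(y)\le\vartheta_X+\vartheta_H\le\pi-\vartheta_0$. We conclude that
\begin{align}
y\le y_+,\qquad\max\{y_X,y_H\}\ge y_- .
\label{eq:general}
\end{align}
No expansion in the couplings of the heavy states has been made. For a pure
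portal, Eq.~\eqref{eq:general} becomes
\begin{align}
y_-\le y\le y_+ .
\label{eq:twosided}
\end{align}
If in addition the positivity condition is saturated, the two ends coincide:
\begin{align}
y=\frac{G_XG_H}{G_X+G_H}\qquad(\Delta=0).
\label{eq:saturated}
\end{align}
Appendix~\ref{app:optimal} shows that both ends of Eq.~\eqref{eq:twosided}
are approached by unitary $S$ matrices. It also gives a narrower interval for
a spectrum of separated narrow resonances.

\section{DM Relic Density via Higgs-Portal Freeze-in}\label{sec:relic}

We now connect the moment $y$ to cosmology. In Sec.~\ref{sec:setup}, we set
up the rate and the thermal history. Section~\ref{sec:sumrule} contains the
bound on the relic density, and Sec.~\ref{sec:bench} applies it to the
Stueckelberg operators. Sudden reheating is treated in Sec.~\ref{sec:sudden}.

\subsection{Setup for Freeze-in DM}\label{sec:setup}

As in Ref.~\cite{DOTY}, we start from a vanishing DM abundance, neglect
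inverse processes, and use vacuum amplitudes in the collision term. The
Boltzmann equation for the number density is $\dot n_X+3Hn_X=2\gamma(T)$,
where $H$ now denotes the Hubble rate and
\begin{align}
\gamma(T)=\int\frac{\dd^3p_1}{(2\pi)^32E_1}\frac{\dd^3p_2}{(2\pi)^32E_2}\,
\frac{W(2p_1\!\cdot p_2)}{(e^{E_1/T}-1)(e^{E_2/T}-1)} .
\label{eq:rate}
\end{align}
For Maxwell--Boltzmann (MB) statistics, this reduces to the standard single
integral~\cite{GG}
\begin{align}
\gamma_{\rm MB}(T)=\frac{T}{64\pi^4}\int_0^\infty\dd s\,\sqrt s\,
K_1(\sqrt s/T)\,W(s).
\label{eq:MB}
\end{align}
Bose--Einstein statistics can be included for an arbitrary $W$. We expand the
distributions in Eq.~\eqref{eq:rate} as
$\sum_{j,k\ge1}e^{-(jE_1+kE_2)/T}$. The rescaling
$p_1\to\sqrt{k/j}\,p_1$, $p_2\to\sqrt{j/k}\,p_2$ preserves both $s$ and the
massless phase space, and hence
\begin{align}
\gamma(T)=\sum_{j,k\ge1}\gamma_{\rm MB}\big(T/\sqrt{jk}\big).
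\label{eq:BE}
\end{align}

We split $\gamma=\gamma_<+\gamma_>$ according to whether $s<s_0$ or $s>s_0$.
All integrands are nonnegative, so integrations may be interchanged. Using
$\int_0^\infty x^{2n+2}K_1(x)\,\dd x=2^{2n+1}\Gamma(n+1)\Gamma(n+2)$ in
Eqs.~\eqref{eq:MB} and \eqref{eq:BE}, we find
\begin{align}
\int_0^\infty\frac{\dd T}{T^{2n+5}}\,\gamma_>(T)=N_n\,y^{(n)},\qquad
N_n=\frac{4^n\,\zeta(n+2)^2\,\Gamma(n+1)\Gamma(n+2)}{64\pi^3}.
\label{eq:mellin}
\end{align}
For MB statistics, the zeta function is replaced by unity. The same Bessel
integral shows that a monomial $W=s^r$ has $\gamma=(4/\pi)N_rT^{2r+4}$.

During radiation domination, $H=\xi T^2$ with
$\xi=\pi\sqrt{g_*/90}/\Mp$. We take $g_*=106.75$ and
$\Mp=2.435\times10^{18}$~GeV. For $\Tr<T<\Tm$, the universe is dominated by a
decaying pressureless inflaton, with~\cite{Giudice}
\begin{align}
T\propto a^{-3/8},\qquad H=\xi\,T^4/\Tr^2,
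\label{eq:history}
\end{align}
where $a$ is the scale factor. We join the two eras at $\Tr$.
Appendix~\ref{app:exact} shows that the resulting bound also holds for the
exact solution of the inflaton--radiation system. Integrating
$\dd(a^3n_X)=2a^3\gamma\,\dd t$, the final yield $Y_X\equiv n_X/T^3$ is
\begin{align}
Y_X=\frac2\xi\left[\frac83\,\Tr^7\int_{\Tr}^{\Tm}\frac{\dd T}{T^{13}}\,\gamma(T)
+\int_0^{\Tr}\frac{\dd T}{T^6}\,\gamma(T)\right]\equiv Y_<+Y_> .
\label{eq:yield}
\end{align}
We assume $\Tr$ to be far above $m_X$ and the electroweak scale, which
justifies extending the last integral to zero. The present abundance
is~\cite{DOTY}
\begin{align}
\Omega_Xh^2\simeq5.86\times10^6\left(\frac{m_X}{1~{\rm GeV}}\right)Y_X .
\label{eq:omega}
\end{align}

Sudden reheating corresponds to $\Tm=\Tr$. Using Eq.~\eqref{eq:Weft} at all
energies then gives $Y_X=Y_3+Y_5+Y_7$, where
\begin{align}
Y_{2r-1}=\frac{8N_rw_r}{(2r-1)\pi\xi}\,\Tr^{2r-1}.
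\label{eq:sudden}
\end{align}
These are the three terms obtained in Ref.~\cite{DOTY}.

\subsection{Dispersive Bound on the Relic Density}\label{sec:sumrule}

The weight $T^{-13}$ in Eq.~\eqref{eq:yield} is the case $n=4$ of
Eq.~\eqref{eq:mellin}. For $T<\Tr$ we have $T^{-6}\le(8/3)\Tr^7T^{-13}$. We
may therefore extend the first integral to $(0,\infty)$ and drop the second,
which gives
\begin{align}
Y_>\le\kappa\,y,\qquad
\kappa\equiv\frac{16N_4}{3\xi}\,\Tr^7
=\frac{61440\,\zeta(6)^2}{\pi^4}\sqrt{\frac{90}{g_*}}\,\Mp\Tr^7
\simeq599\,\Mp\Tr^7 .
\label{eq:kappa}
\end{align}
The two pieces that were added are bounded by neighboring moments:
\begin{align}
\int_0^{\Tr}\frac{\dd T}{T^{13}}\,\gamma_>
&\le\Tr^4\int_0^\infty\frac{\dd T}{T^{17}}\,\gamma_>=\Tr^4\,N_6\,y^{(6)},
\nonumber\\
\int_{\Tm}^\infty\frac{\dd T}{T^{13}}\,\gamma_>
&\le\frac1{\Tm^4}\int_0^\infty\frac{\dd T}{T^9}\,\gamma_>
=\frac{N_2\,y^{(2)}}{\Tm^4}.
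\end{align}
Here $y^{(6)}\le y/s_0^2$, and
\begin{align}
\frac{N_6}{N_4}=20160\,\frac{\zeta(8)^2}{\zeta(6)^2}<12^4,\qquad
\frac{N_4}{N_2}=3840\,\frac{\zeta(6)^2}{\zeta(4)^2}\simeq3393>7.6^4 .
\end{align}
Both inequalities remain true for MB statistics. We thus obtain the sum rule
\begin{align}
\kappa\left[(1-\epsilon)\,y-\frac{y^{(2)}}{(7.6\,\Tm)^4}\right]
\le Y_>\le\kappa\,y,\qquad\epsilon\equiv\frac{(12\,\Tr)^4}{s_0^2}.
\label{eq:sumrule}
\end{align}

We take $\sqrt{s_0}>12\,\Tr$ and combine Eqs.~\eqref{eq:twosided} and
\eqref{eq:sumrule}. For every pure portal satisfying A1--A3, and for every
$\Tm$,
\begin{align}
\boxed{\;\kappa\left[(1-\epsilon)\,y_--\frac{y_+^{(2)}}{(7.6\,\Tm)^4}\right]
\le Y_>\le\kappa\,y_+\;}
\label{eq:main}
\end{align}
where $y_\pm$ are given by Eq.~\eqref{eq:ypm}, and $y_+^{(2)}$ is the same
expression built from the dimension-8 arcs. This is our main result. Every
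particle-physics quantity in it is defined at $|s|=s_0$, within the EFT.
Moreover, the interval becomes narrower as $\Tm$ increases. For $\Delta=0$,
$\epsilon\ll1$, and large $\Tm$, the contribution to the relic density is
\begin{align}
\Omega_Xh^2\big|_>\simeq0.12\left(\frac{m_X}{14~{\rm TeV}}\right)
\left(\frac{\Tr}{10^9~{\rm GeV}}\right)^7
(10^{12}~{\rm GeV})^8\,\frac{G_XG_H}{G_X+G_H}.
\label{eq:relic}
\end{align}
For $G_X\ll G_H$, it depends only on the DM self-interaction $G_X$.

Each side of Eq.~\eqref{eq:main} has a counterpart when the portal is not
pure. The upper bound holds unchanged for the process $\phi\phi\to XX$. For
other processes we use MB statistics, which removes the factor
$\zeta(6)^2\simeq1.035$ from $\kappa$. The rate of $\phi\phi\to XX+{}$anything
is then Eq.~\eqref{eq:MB} with $W\to W_H$. By CPT and energy conservation,
the rate of $XX$ production from all SM initial states is Eq.~\eqref{eq:MB}
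with $W\to W_X$. The latter yield is therefore at most $\kappa G_X$. The
total yield is at least as large as either of the two, and
Eq.~\eqref{eq:general} gives
\begin{align}
Y_X^{\rm total}\ge\kappa\left[(1-\epsilon)\,y_-
-\frac{\max\{G_X^{(2)},G_H^{(2)}\}}{(7.6\,\Tm)^4}\right].
\label{eq:floor}
\end{align}
This lower bound allows for heavy parity-odd states and for arbitrary
multiparticle channels.

The remaining part $Y_<$ is an ordinary EFT calculation. For $\Tm\to\infty$,
Appendix~\ref{app:low} gives
\begin{align}
Y_<=3Y_3+\frac{23}3Y_5+\frac{28}3Y_7\ln\frac{s_0}{(9.33\,\Tr)^2}
-\frac{2\kappa}\pi\left(\frac{w_2}{2s_0^2}+\frac{w_3}{s_0}\right),
\label{eq:low}
\end{align}
up to higher-dimensional operators and terms exponentially small in
$\sqrt{s_0}/\Tr$. The coefficients of $Y_3$, $Y_5$, and the logarithm agree
with the boost factors of Ref.~\cite{BEMU}, once the radiation era is added.
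However, the logarithm now ends at $s_0$ instead of $\Tm^2$. Its dependence
on $s_0$ cancels against $\dd y/\dd\ln s_0=-2W(s_0)/(\pi s_0^4)$. By
Eq.~\eqref{eq:arcpos}, this is precisely the contribution of the portal
channel to the running of $G_X$. The logarithmic enhancement of
Ref.~\cite{GMOP} can thus be read as the one-loop running of a dimension-12
coefficient.

\subsection{Stueckelberg Higgs-Portal Benchmarks}\label{sec:bench}

We consider the two coefficient patterns of Ref.~\cite{DOTY} in turn.

\paragraph{Case 1.}
Suppose that $c_2$ is not suppressed, as for order-unity field-strength
coefficients or for comparable values of all the coefficients. From
Eqs.~\eqref{eq:sudden} and \eqref{eq:main},
\begin{align}
\frac{Y_>}{3Y_3}\le\frac{4\pi^2N_4}{3N_2}\,\frac{y_+\Lambda^4\Tr^4}{c_2}
\simeq4.5\times10^4\,\frac{y_+\Lambda^8}{c_2}\left(\frac{\Tr}\Lambda\right)^4 .
\label{eq:case1}
\end{align}
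For $C=\tilde C=1$, $\Lambda=10^4\,\Tr$, and $y_+\sim\Lambda^{-8}$, the
right-hand side is of order $10^{-12}$. The Higgs-pair yield of
Ref.~\cite{DOTY} is then multiplied by the known factor of three, and is
otherwise insensitive to physics above the cutoff, even for
$\Tm\gg\Lambda$.

\paragraph{Case 2.}
Suppose instead that $\bar C_X$ dominates. Reference~\cite{DOTY} motivates
this pattern with a real scalar $S$ of mass $M=\Lambda$,
\begin{align}
\mathcal L\supset\frac SM\left[g_H|D_\mu H|^2+g_X(\partial_\mu\pi)^2\right],
\label{eq:mediator}
\end{align}
for which $\bar C_X=g_Hg_X/2$. The tree-level forward amplitudes are
\begin{align}
A_X=\frac{2g_X^2s^2}{M^4-s^2},\quad
A_H=\frac{2g_H^2s^2}{M^4-s^2},\quad
A_P=\frac{2g_Hg_Xs^2}{M^2(M^2-s)},\quad A_E=0 .
\end{align}
Their $s^4$ terms give $(G_X,G_H,G_P)=2(g_X^2,g_H^2,g_Hg_X)/M^8$. Hence
$\Delta=0$, and Eq.~\eqref{eq:saturated} predicts
\begin{align}
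y=\frac{2g_H^2g_X^2}{(g_H^2+g_X^2)M^8}.
\label{eq:ymed}
\end{align}
We can check this directly. The width of $S$ is
$\Gamma_S=(g_H^2+g_X^2)M/(32\pi)$, and for a narrow resonance
\begin{align}
W=\frac{g_H^2g_X^2\,s^4}{32\pi M^4\left[(s-M^2)^2+M^2\Gamma_S^2\right]}
\;\longrightarrow\;\frac{\pi g_H^2g_X^2M^2}{g_H^2+g_X^2}\,\delta(s-M^2).
\end{align}
Inserting this in Eq.~\eqref{eq:y} reproduces Eq.~\eqref{eq:ymed}. The
prediction itself used only the low-energy expansion of the amplitudes.

Since $y^{(2)}=M^4y$, the $\Tm$-dependent error in Eq.~\eqref{eq:main} is
below one percent for $\Tm>0.42M$. Relative to the sudden-reheating result,
\begin{align}
\frac{\kappa y}{Y_7}=\frac{112\pi^2}3\,\frac{y\Lambda^8}{\bar C_X^2}
=\frac{28\pi}3\,\frac M{\Gamma_S}\simeq\frac{2950}{g_H^2+g_X^2}.
\label{eq:boost}
\end{align}
A resonant enhancement of this kind was found for a spin-2 mediator in
Ref.~\cite{Spin2}. Equation~\eqref{eq:boost} also shows that $\bar C_X$ alone
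cannot fix the abundance, because $g_H/g_X$ can be varied at fixed
$\bar C_X$. The dimension-12 coefficients supply the missing information.

As an example, we take $\Lambda=10^{10}$~GeV and $\Tr=10^7$~GeV, as in
Ref.~\cite{DOTY}, with $g_H=g_X$, $\bar C_X=10^{-3}$, and the other portal
coefficients set to zero. Then $Y_>\simeq7.4\times10^5\,Y_7$, while the
logarithm in Eq.~\eqref{eq:low} contributes less than $90\,Y_7$. The observed
value $\Omega_Xh^2=0.12$~\cite{Planck} is obtained for $m_X\simeq70$~TeV.

\subsection{Sudden Reheating and Validity of the EFT}\label{sec:sudden}

The same moment controls the thermal tail when $\Tm=\Tr$.
Equations~\eqref{eq:MB}, \eqref{eq:BE}, and \eqref{eq:yield} give
\begin{align}
Y_>&=\frac1{32\pi^4\xi}\int_{s_0}^\infty\frac{\dd s}{s^{3/2}}\,W(s)\,
J(\sqrt s/\Tr),\label{eq:tailint}\\
J(x)&=\sum_{j,k\ge1}(jk)^{-5/2}\int_{\sqrt{jk}\,x}^\infty z^3K_1(z)\,\dd z .
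\nonumber
\end{align}
We claim that $x^7J(x)$ decreases for $x\ge10.5$. Indeed,
\begin{align}
x^7J(x)=\sum_{j,k\ge1}(jk)^{-6}\int_1^\infty\frac{\dd u}{u^8}\,
\big[z^{11}K_1(z)\big]_{z=\sqrt{jk}\,xu},
\end{align}
and $(z^{11}K_1)'=z^{10}(10K_1-zK_0)$. Integrating the standard integral
representation by parts,
\begin{align}
z(K_1-K_0)=\int_0^\infty\frac{e^{-z\cosh t}}{2\cosh^2(t/2)}\,\dd t<\frac{K_0}2 .
\end{align}
Thus $10K_1-zK_0<(10+5/z-z)K_0$, which is negative for $z\ge10.5$.

For $x_0\equiv\sqrt{s_0}/\Tr\ge10.5$, we can therefore replace $s^{7/2}J$ in
Eq.~\eqref{eq:tailint} by its value at $s_0$. This yields
\begin{align}
\frac{Y_>}{Y_7}\le\frac{7\pi^2}{737280\,\zeta(6)^2}\,
\frac{y_+\Lambda^8}{\bar C_X^2}\,x_0^7J(x_0),
\label{eq:tail}
\end{align}
where the numerical prefactor is $9.05\times10^{-5}$ and
\begin{align}
J(x)=\sqrt{\frac\pi2}\,x^{5/2}e^{-x}
\left(1+\frac{23}{8x}+\frac{537}{128x^2}+\cdots\right).
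\label{eq:Jasym}
\end{align}
Equation~\eqref{eq:tail} bounds the part of the collision integral that was
left uncontrolled in Ref.~\cite{DOTY}. It is sharp, since the
model~\eqref{eq:mediator} saturates it in the narrow-width limit with
$s_0\to M^2$.

\begin{table}[t]
\centering
\begin{tabular}{cccccc}
\hline
$\Lambda/\Tr$&$10.9$&$20$&$25$&$28$&$32$\\
\hline
ceiling on $Y_>/Y_7$&$3.9\times10^2$&$12$&$0.7$&$0.10$&$6\times10^{-3}$\\
\hline
\end{tabular}
\caption{The bound~\eqref{eq:tail}, evaluated with Eq.~\eqref{eq:Jasym} for
$s_0=\Lambda^2$, $\bar C_X=0.1$, and $y_+\Lambda^8=0.2$. These are the values
of the model~\eqref{eq:mediator} with $g_H=g_X$.}
\label{tab:tail}
\end{table}

Table~\ref{tab:tail} shows the ceiling for the benchmark value
$\bar C_X=0.1$. At $\Lambda=10.9\,\Tr$, the freeze-in yield from the tail is
about 400 times $Y_7$. A tail below $10\%$ requires
$\Lambda\gtrsim28\,\Tr$. Power corrections from $s<s_0$ are separate from this
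tail and can be computed in the EFT. Since $m_X\propto\Tr^{-7}$ along a
$Y_7$-dominated relic contour, the lowest DM mass for which the EFT is
controlled rises by a factor $(28/10.9)^7\simeq740$.

\subsection{Cosmological Scope and Additional Constraints}\label{sec:scope}

Other reheating histories select other moments. If
$H\propto a^{-3(1+w)/2}$ and $T\propto a^{-\alpha}$, the first term in the
brackets of Eq.~\eqref{eq:yield} is replaced by
$\alpha^{-1}\Tr^{2n-1}\int\dd T\,\gamma/T^{2n+5}$. For $\Tm\to\infty$ and
$s_0\gg\Tr^2$, Eq.~\eqref{eq:mellin} then gives
\begin{align}
Y_>=\frac{2N_n}{\alpha\xi}\,\Tr^{2n-1}\,y^{(n)},\qquad
n=\frac{3(3+w)}{4\alpha}-2 .
\end{align}
The bounds of Sec.~\ref{sec:unitarity} apply whenever $n\ge2$ is an even
integer. An inflaton with a potential of degree $k$ that decays into scalars
has $w=(k-2)/(k+2)$ and $\alpha=3/(2k+4)$~\cite{GKMO}, so that $n=2k$. A fluid
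with $w=1$ and a constant decay rate has $\alpha=3/4$ and $n=2$. In that case
the abundance is bounded by dimension-8 coefficients, including $\bar C_X$
itself.

Our results assume that $X$ stays out of equilibrium. We can test this with
the ratio $\mathcal R=2\gamma/(n^{\rm eq}H)$, where
$n^{\rm eq}=\zeta(3)T^3/\pi^2$ counts one polarization. For a narrow
resonance and MB statistics,
\begin{align}
\mathcal R=\frac{yM^5\Tr^2}{64\pi\zeta(3)\,\xi}\,x^6K_1(x)
\lesssim0.08\,yM^5\Mp\Tr^2,\qquad x=\frac MT .
\end{align}
The maximum is about $0.04$ for the 70~TeV example. For $\bar C_X=0.1$ at the
same $\Lambda$ and $\Tr$, it is about $4$. If $\Tm\gtrsim M/5$, that point
belongs instead to the regime of relativistic freeze-out during
reheating~\cite{Henrich,Deka}, which we do not treat.

We have not included medium corrections to the amplitudes. The weight
$x^{10}K_1(x)$ in the sum rule peaks near $T=\sqrt s/10$, so we expect them
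to be at the percent level, comparable to $\zeta(6)^2-1$. This is an estimate
and is not part of the bound.

Finally, Eq.~\eqref{eq:main} concerns thermal production only. Inflaton
decays, scatterings before thermalization~\cite{GarciaAmin}, and inflationary
fluctuations of the longitudinal mode~\cite{GMR} can add to the abundance and
must be assessed in a given inflation model. Such sources leave the lower
bound~\eqref{eq:floor} intact as long as $X$ remains dilute. We have not
derived an upper bound on channels that produce more than two dark photons,
or dark photons together with SM particles. Nor have we computed the matter
transfer function needed for a structure-formation limit.

\section{Summary}\label{sec:summary}

We extended the freeze-in calculation for Higgs-portal Stueckelberg DM to
energies and temperatures above the cutoff of the EFT. For reheating by
inflaton decay, the high-energy yield equals $\kappa y$ up to bounded errors,
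where $\kappa\simeq600\,\Mp\Tr^7$ and $y$ is a dispersive moment of the
annihilation cross section. Analyticity and unitarity confine $y$ to an
interval determined by dimension-12 forward coefficients. For a pure portal
that saturates positivity, the interval shrinks to a point and the EFT
predicts the abundance for arbitrarily large $\Tm$. The lower bound on the
total yield survives in the presence of additional channels.

The dimension-6 contribution is stable against the UV completion. When the
derivative Stueckelberg portal dominates, the abundance is instead set by
$G_XG_H/(G_X+G_H)$ in single-mediator completions, and it can greatly exceed
the sudden-reheating value. For sudden reheating, the sharp
bound~\eqref{eq:tail} replaces the characteristic-energy criterion.

The derivation applies equally to a scalar DM field in place of $\pi$, and
hence to the portals of Refs.~\cite{KLY1,KLY2}. It would be interesting to
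determine whether full crossing symmetry narrows the interval when
$\Delta>0$.

\appendix

\section{Optimality and Narrow Resonances}\label{app:optimal}

We first show that unitarity permits both ends of Eq.~\eqref{eq:twosided}.
Consider $s$-wave scattering between $X_LX_L$ and the singlet state
$\frac12\sum_i|\phi_i\phi_i\rangle$, with no other scattering, so that
$G_E=0$. Let the $2\times2$ $S$ matrix be $\exp[i\varepsilon\,b(s)K]$, where
$K$ is real and symmetric and $b$ is a bounded real function supported above
$s_0$. To leading order in $\varepsilon$, the amplitude is proportional to
$K$ and its absorptive part to $K^2$. Absorbing a common constant into $K$,
we have
\begin{align}
\mathsf G\equiv\begin{pmatrix}G_X&G_P\\G_P&G_H\end{pmatrix}=K^2,\qquad
y=K_{12}^2 .
\end{align}
Since $\det\mathsf G=\Delta^2$, the Cayley--Hamilton theorem gives the two
square roots
\begin{align}
K_\pm=\frac{\mathsf G\pm\Delta\,\mathbf 1}{\sqrt{G_X+G_H\pm2\Delta}} .
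\end{align}
The root $K_+$ gives $y=y_-$, and for $\Delta<G_{\min}$ the root $K_-$ gives
$y=y_+$.

For $\Delta\ge G_{\min}$, take $G_X\le G_H$ without loss of generality and
choose $K_{11}=0$. Then $y=G_X=y_+$. By letting the sign of $K_{22}$ vary
with $s$, we obtain any $G_P$ with $G_P^2\le G_X(G_H-G_X)$, which is the
condition $\Delta\ge G_X$. Thus the ratios $y_\pm/G_X$ cannot be improved by
unitarity alone. We do not claim that these examples extend to fully crossing
symmetric amplitudes. The case $\Delta=0$ is realized by
Eq.~\eqref{eq:mediator}.

Next, suppose that the absorptive parts consist of separated narrow
resonances of arbitrary spins, which decay only to $\phi\phi$ and $XX$. Let
$u_k$ and $v_k$ be the contributions of the $k$th resonance to $G_X$ and
$G_H$. They are proportional to its two partial widths, with the same
constant. The Breit--Wigner formula and Eq.~\eqref{eq:optical} give
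\begin{align}
y=\sum_k\frac{u_kv_k}{u_k+v_k},\qquad|G_P|\le\sum_k\sqrt{u_kv_k}.
\end{align}
The Cauchy--Schwarz inequality implies $G_P^2\le y\,(G_X+G_H)$. Moreover,
$uv/(u+v)\le\ell^2u+(1-\ell)^2v$ for every real $\ell$. Summing over $k$ and
minimizing over $\ell$, we arrive at
\begin{align}
\frac{G_P^2}{G_X+G_H}\le y\le\frac{G_XG_H}{G_X+G_H}.
\label{eq:narrow}
\end{align}
The width of this interval is quadratic in $\Delta$.

As an illustration, set $g_H=g_X=g$ in Eq.~\eqref{eq:mediator} and add a
scalar $S'$ of mass $M'=\sqrt2M$ with the single interaction
$(g/M')S'|D_\mu H|^2$. In units of $2g^2/M^8$, we have
$(G_X,G_H,G_P)=(1,17/16,1)$ and $y=1/2$. The general
bound~\eqref{eq:twosided} is $16/41\le y\le16/25$, and
Eq.~\eqref{eq:narrow} is $16/33\le y\le17/33$.

\section{Low-Energy Yield}\label{app:low}

We derive Eq.~\eqref{eq:low}. Take $W=w_rs^r$ at all energies, with
$2\le r<4$ and $\Tm\to\infty$. Substituting
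$\gamma=(4/\pi)N_rw_rT^{2r+4}$ in Eq.~\eqref{eq:yield} gives the total yield.
The part with $s>s_0$ is $\kappa y$, with
$y=(2/\pi)w_rs_0^{r-4}/(4-r)$. The only correction to this comes from
$T<\Tr$ and is exponentially small in $\sqrt{s_0}/\Tr$. Subtracting, we find
\begin{align}
Y_<=\frac{8N_rw_r}{\pi\xi}\,\Tr^{2r-1}
\left[\frac1{2r-1}+\frac4{3(4-r)}\right]
-\frac{2\kappa w_r}\pi\,\frac{s_0^{r-4}}{4-r}.
\end{align}
For $r=2$ and $r=3$, the first term equals $3Y_3$ and $23Y_5/3$,
respectively. As $r\to4$, the poles cancel and leave
\begin{align}
Y_<=\frac{2\kappa w_4}\pi\left[\ln\frac{s_0}{\Tr^2}+\frac3{28}-\ln4
-2\,\frac{\zeta'(6)}{\zeta(6)}-\psi(5)-\psi(6)\right],
\end{align}
where $\psi$ here is the digamma function. The constants in the bracket sum
to $-4.466\simeq-\ln9.33^2$, and $2\kappa w_4/\pi=28Y_7/3$.

\section{Exact Inflaton Decay}\label{app:exact}

We show that Eq.~\eqref{eq:sumrule} does not rely on the piecewise
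history~\eqref{eq:history}. The inflaton and radiation densities obey
\begin{align}
\dot\rho_I+3H\rho_I=-\Gamma\rho_I,\qquad
\dot\rho_R+4H\rho_R=\Gamma\rho_I,\qquad
3\Mp^2H^2=\rho\equiv\rho_I+\rho_R,
\end{align}
with $\rho_R=3\Mp^2\xi^2T^4$. Initially, $\rho_R=0$, $H=H_i$, and
$a^3\rho=E_0$. We define
\begin{align}
f=\frac{\rho_R}\rho\in[0,1],\qquad
\delta=1-\frac{5\xi^2T^4}{2\Gamma H},\qquad\tau=\ln\frac{H_i}H .
\end{align}
Then $f=\frac25(1-\delta)\Gamma/H$ and $\dot\tau=(3+f)H/2$, and the equations
of motion give
\begin{align}
\frac{\dd\delta}{\dd\tau}=\frac{4f-(5-f)\delta}{3+f},\qquad
\frac{\dd\ln(a^3\rho)}{\dd\tau}=-\frac{2f}{3+f}.
\label{eq:odes}
\end{align}
Since $\delta(0)=1$ and the source in the first equation is nonnegative,
$\delta\ge0$. Hence $f\le2\Gamma/(5H)$ and
$\dd\delta/\dd\tau\le8\Gamma/(15H)-\delta$, which integrates to
\begin{align}
0\le\delta\le\frac H{H_i}+\frac{4\Gamma}{15H}.
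\label{eq:delta}
\end{align}
The second equation in~\eqref{eq:odes} gives
$1-4\Gamma/(15H)\le a^3\rho/E_0\le1$. Together with
$1-2\Gamma/(15H)\le3/(3+f)\le1$, this implies
\begin{align}
a^3\dd t=\frac{2E_0}{9\Mp^2}\,\eta\,\frac{|\dd H|}{H^4},\qquad
1-\frac{2\Gamma}{5H}\le\eta\le1 .
\label{eq:measure}
\end{align}

Let $V(\theta)$ be the integral of $a^3\dd t$ over the times at which
$T>\theta$. This condition is equivalent to
$H(1-\delta)>H_\theta\equiv5\xi^2\theta^4/(2\Gamma)$. We claim that
\begin{align}
V_0\left[1-\frac{11}{10}\frac\Gamma{H_\theta}-8\frac{H_\theta}{H_i}\right]
\le V(\theta)\le V_0\equiv\frac{2E_0}{27\Mp^2H_\theta^3}.
\label{eq:V}
\end{align}
The upper bound follows from $\delta\ge0$ and $\eta\le1$. The lower bound is
trivial unless $\Gamma<H_\theta<H_i/8$. In that range, set
$H'=H_\theta+4\Gamma/15$, so that $H'<19H_\theta/15<0.16H_i$, and set
$H_-=H'(1+2H'/H_i)$. Since $(1+2H'/H_i)^2<2$, we have $H-H^2/H_i>H'$ for
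$H_-\le H\le H_i/2$. By Eq.~\eqref{eq:delta}, $T>\theta$ throughout this
interval. Integrating Eq.~\eqref{eq:measure} over it gives
\begin{align}
\frac V{V_0}\ge\left(\frac{H_\theta}{H_-}\right)^3
-8\left(\frac{H_\theta}{H_i}\right)^3-\frac{3\Gamma}{10H_\theta}.
\end{align}
The first term is at least $1-4\Gamma/(5H_\theta)-7.6H_\theta/H_i$, and
$8(H_\theta/H_i)^3\le H_\theta/(8H_i)$. This proves Eq.~\eqref{eq:V}.

The rate $\gamma_>$ increases with temperature and vanishes at $T=0$.
Therefore
\begin{align}
\int a^3\gamma_>\,\dd t=\int_0^\infty\gamma_>'(\theta)V(\theta)\,\dd\theta,
\qquad
\int_0^\infty\frac{\gamma_>'(\theta)}{\theta^{2n+4}}\,\dd\theta
=(2n+4)N_ny^{(n)} .
\end{align}
The three terms in Eq.~\eqref{eq:V} scale as $\theta^{-12}$, $\theta^{-16}$,
and $\theta^{-8}$, and so produce the moments $y$, $y^{(6)}$, and $y^{(2)}$.
To normalize the yield, we define $T_\Gamma$ by $\Gamma=\xi T_\Gamma^2$ and
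write the final value of $(aT)^3$ as
$I^{3/4}E_0/(3\Mp^2\xi^2T_\Gamma)$. We then recover Eq.~\eqref{eq:sumrule},
with the reheating temperature in $\kappa$ defined by
\begin{align}
\Tr^7=\left(\frac25\right)^3I^{-3/4}\,T_\Gamma^7,
\end{align}
and with the replacements $\Tr^4\to\frac{44}{75}T_\Gamma^4$ and
$\Tm^4\to\frac3{40}\Gamma H_i/\xi^2$ in the two error terms. For
$H_i\gg\Gamma$, the constant $I$ is the entropy-production integral of
Scherrer and Turner~\cite{ST}, $I\simeq1.09$, which gives
$\Tr\simeq0.67\,T_\Gamma$.

\end{document}
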